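\documentclass[aps,preprint,floatfix,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\title{All Multi-Scalar Models Mimicking the SM Higgs Boson Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The 125 GeV signal at the Large Hadron Collider (LHC) could come from several unresolved scalars. Existing tests of this possibility give only a lower bound on the number of states, or treat particular models numerically. We determine the complete set of production-times-decay rates that any number of narrow scalars with real couplings can give, for arbitrary masses, mixing, interference and CP violation. The rates form a Gram matrix, and from this we classify the sectors that reproduce the standard model exactly. With unconstrained couplings no table of LHC rates can reveal interference. With only $W$ and top-like loops, four LHC rates can. We obtain in closed form the allowed region of the gluon-fusion and vector-boson-fusion diphoton rates, with and without interference, for such models and for Higgs--radion systems.
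\end{abstract}

\maketitle

\section{Introduction}

The particle found at 125 GeV in 2012 \cite{disc} has so far behaved like the Higgs boson of the standard model (SM). ATLAS and CMS now report its signal strength $\mu_{if}$ for many pairs of a production mode $i$ and a decay mode $f$ \cite{comb}. It is natural to ask which other models could give the same table of numbers.

Soon after the discovery, Chang, Cheung, Tseng and Yuan \cite{ccty} proposed to compare the inclusive diphoton rate with the rate in vector-boson fusion (VBF). They evaluated both at benchmark points of the fermiophobic Higgs model, the Randall--Sundrum radion, the inert Higgs doublet model (IHDM), the two-Higgs-doublet model (2HDM) and the minimal supersymmetric standard model (MSSM). The first two were easy to tell apart from the SM. They left open how to proceed when both rates are close to the SM values.

In each of those models one particle makes the whole signal. The mass resolution is hundreds of times larger than the SM width, however, and several states may hide in the peak \cite{gjk1,fhss}. Gunion, Jiang and Kraml \cite{gjk2} noted that double ratios of VBF and gluon-fusion rates then differ from one. Grossman, Surujon and Zupan \cite{gsz} showed that the rank of $\mu_{if}$ is at most $n$ for $n$ separated states, and at most $n(n+1)/2$ for interfering states with real couplings. The rank test was turned into a likelihood method \cite{dhp} and applied by CMS \cite{cmsrank}. Interference has been studied numerically in the 2HDM \cite{cl}, the next-to-minimal supersymmetric model \cite{das} and a singlet model \cite{sy}, and it can change the rates substantially.

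These works tell us how many states a given table needs, or what a given model predicts. To our knowledge they do not say which tables are possible at all, or whether interference gives rates that no number of separated states can imitate. Here we answer both questions. The results are as follows.

\begin{enumerate}
\item Every table has the form $\mu_{if}=\sum_j\tr(K_iS_jK_fS_j)$. The matrices $K_i$ are fixed by the channels, and the $S_j$ are arbitrary positive semidefinite matrices. Separated states give exactly the tables in which each $S_j$ has rank one.

\item The matrix $\mu$ is symmetric and positive semidefinite. Its rank equals the number of linearly independent partial-width matrices, whatever the masses. This identifies all exact mimickers of the SM.

\item If the couplings are unconstrained, every LHC table can be reproduced without interference. On a full square table, interference becomes visible only with five or more channels.

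\item If the photon coupling is tied to the $W$ and gluon couplings, we find the exact region of the gluon-fusion and VBF diphoton rates. It replaces the benchmark points of Ref.~\cite{ccty} by a statement about entire classes of models, and part of it can be reached only through interference.
\end{enumerate}

We describe the models in Sec.~II and the production amplitudes in Sec.~III. The decays are treated in Sec.~IV. The results are derived in Sec.~V and summarized in Sec.~VI.

\section{Models}

\subsection{General set-up}

Consider $n$ real neutral scalars with masses near 125 GeV. They couple to $d$ operators made of SM fields, such as $W^+_\mu W^{-\mu}$, $\bar tt$ and $i\bar t\gamma_5t$. The couplings of the $k$th scalar form a real $d$-vector $\kappa_k$, and these are the columns of a $d\times n$ matrix $\kappa$. The scalars need not be CP eigenstates.

For one scalar, the partial width or cross section in channel $i$, divided by its SM value, is $\kappa_k^TK_i\kappa_k$. Here
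\begin{equation}
K_i=\sum_\lambda u_{i\lambda}u_{i\lambda}^T
\label{K}
\end{equation}
is a real positive semidefinite matrix, written $K_i\succeq0$. The index $\lambda$ labels amplitudes that do not interfere in the rate, for example the CP-even and CP-odd ones. A \emph{class} of models is a choice of the $K_i$. Within a class the number of scalars, their couplings, their mass matrix and their other decays are arbitrary.

We take the $u_{i\lambda}$ to be real, as in the universal-phase case of Ref.~\cite{gsz}. This neglects the absorptive parts of light-fermion loops.

\subsection{Doublets and singlets}

With any number of doublets and singlets, the $W$ and $Z$ have a common coupling $\kappa_V$. Suppose the loop-induced couplings come only from the $W$ and from color triplets of charge $2/3$, namely the top quark and possibly its partners. Let $\kappa_g$ and $\tilde\kappa_g$ be the CP-even and CP-odd gluon amplitudes in units of the SM amplitude. In the basis $(\kappa_V,\kappa_g,\tilde\kappa_g)$,
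\begin{align}
\kappa^TK_V\kappa&=\kappa_V^2,\qquad
\kappa^TK_g\kappa=\kappa_g^2+\tilde\kappa_g^2,\nonumber\\
\kappa^TK_\gamma\kappa&=(a\kappa_V-b\kappa_g)^2+b^2\tilde\kappa_g^2,
\label{class}
\end{align}
with $a-b=1$. At leading order the $W$ and top loops contribute $-8.32$ and $1.835$ to the SM diphoton amplitude \cite{djouadi}, so that
\begin{equation}
a=1.283,\qquad b=0.283 .
\end{equation}
We call this the top-like class. It contains the SM and the fermiophobic Higgs boson. It also contains multi-doublet models in which the bottom and charged-Higgs loops are negligible.

\subsection{The radion}

When the SM lives on a brane, the radion couples like the Higgs boson, with additional terms from the trace anomaly \cite{radion}. These add $7$ to the gluon amplitude, in units where the top loop is $0.688$. They add $11/3$ to the magnitude $6.49$ of the photon amplitude. Any mixture of Higgs boson and radion therefore obeys Eq.~(\ref{class}) with $\tilde\kappa_g=0$ and
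\begin{equation}
b=-\frac{(11/3)/6.49}{7/0.688}=-0.056,\qquad a=0.944 .
\end{equation}
We call this the radion class.

\subsection{IHDM, MSSM and free couplings}

The charged scalar of the IHDM and the staus of the MSSM give the photon an independent coupling, and Eq.~(\ref{class}) no longer holds. The extreme case is the class of free couplings, in which every channel has its own operators.

\section{Vector-Boson Fusion (VBF)}

Among the main production modes at the LHC, VBF and associated $VH$ production are special. They use the same couplings as a well-measured decay. The process ${\rm VBF}\to VV^*$ thus gives a diagonal element of $\mu_{if}$, whereas $gg\to gg$ cannot be observed.

We take all states to have the SM tensor structure in their $VV$ vertex. The acceptance of the forward-jet tag is then common to all of them and cancels in $\mu_{if}$.

Overlapping states must be described by a matrix propagator \cite{prop}. Let $E$ be the invariant mass of the decay products, $M$ the real symmetric mass matrix, and $\Gamma$ the real symmetric width matrix. Near the peak the propagator is proportional to
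\begin{equation}
R(E)=\left(E-M+\tfrac i2\Gamma\right)^{-1}.
\end{equation}
The amplitude for $i\to f$ is proportional to $u_{i\lambda}^TD\,u_{f\lambda'}$, with $D(E)=\kappa R(E)\kappa^T$. The detector integrates over $E$, and so
\begin{equation}
\mu_{if}=\frac{\Gamma_{\rm SM}}{2\pi}\int dE\;\tr\!\left(K_iDK_fD^\dagger\right).
\label{rate}
\end{equation}
For the SM Higgs boson this equals one. We assume that all states are unstable, so that the poles of $R$ lie strictly in the lower half-plane. Everything below follows from Eq.~(\ref{rate}) and the form of $\Gamma$ given next.

\section{Decay branching ratios}

Let $B_f$ be the SM branching ratios. The width matrix is
\begin{equation}
\Gamma=\Gamma_{\rm SM}\sum_fB_f\,\kappa^TK_f\kappa+\Gamma',\qquad\Gamma'\succeq0 .
\label{width}
\end{equation}
The sum runs over the decay channels under consideration, and $\Gamma'$ collects all other decays.

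When the splittings are much larger than the widths, Eq.~(\ref{rate}) reduces to the usual sum of cross sections times branching ratios,
\begin{equation}
\mu_{if}=\sum_k(\kappa_k^TK_i\kappa_k)(\kappa_k^TK_f\kappa_k)\,\frac{\Gamma_{\rm SM}}{\Gamma_{kk}} .
\label{incoh}
\end{equation}
This is what we mean by rates \emph{without interference}.

In general the individual states have no useful branching ratios. Since $R$ is symmetric, however, its entrywise imaginary part is $(R-R^\dagger)/2i=-\frac12R\Gamma R^\dagger$. The spectral matrix
\begin{equation}
\rho(E)\equiv-{\rm Im}\,D(E)=\tfrac12\,\kappa R\Gamma R^\dagger\kappa^T
\label{rho}
\end{equation}
is therefore real and positive semidefinite.

Closing the contour in the upper half-plane gives $\int dE\,R\Gamma R^\dagger=2\pi$ times the unit matrix. Together with Eq.~(\ref{width}), this gives a sum rule familiar from nuclear physics \cite{sokolov},
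\begin{equation}
\sum_fB_f\,\mu_{if}=\sum_k\kappa_k^TK_i\kappa_k-\frac1{2\pi}\int dE\;\tr\!\left(\kappa^TK_i\kappa\,R\Gamma'R^\dagger\right).
\label{sumrule}
\end{equation}
For doublets and singlets, $\sum_k\kappa_{V,k}^2\le1$ \cite{ghw}.

\section{Production Rates in Vector-Boson Fusion}

\subsection{The set of all possible rates}

Our main result is the following.

\emph{In any class, and for any set of $N$ rates, every model gives}
\begin{equation}
\mu_{if}=\sum_{j=1}^{N}\tr\left(K_iS_jK_fS_j\right),\qquad S_j\succeq0,
\label{main}
\end{equation}
\emph{with real $d\times d$ matrices $S_j$. Conversely, every such table is produced by groups of at most $d$ degenerate states, in the limit where the groups are separated by many widths. The tables obtained without interference are exactly those for which every $S_j$ can be chosen with rank at most one.}

To prove it, take real vectors $u$ and $u'$ and set $F(E)=u^TD(E)u'$. This function is analytic in the upper half-plane and falls like $1/E$, so $\int F^2dE=0$. The real part of this equation says that $({\rm Re}F)^2$ and $({\rm Im}F)^2$ have equal integrals, a standard property of causal functions \cite{titch}. Hence
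\[
\int|F|^2dE=2\int(u^T\rho\,u')^2dE .
\]
Summing over the vectors in Eq.~(\ref{K}), we find
\begin{equation}
\mu_{if}=\frac{\Gamma_{\rm SM}}{\pi}\int dE\;\tr\left(K_i\,\rho\,K_f\,\rho\right).
\label{spec}
\end{equation}
The dispersive part of the propagator has dropped out.

Richter's theorem \cite{richter} states that the integrals of $N$ integrable functions against a positive measure are reproduced by a positive measure on at most $N$ points. Let these points be $E_j$, with weights $\omega_j$. Then Eq.~(\ref{main}) holds with $S_j=(\Gamma_{\rm SM}\omega_j/\pi)^{1/2}\rho(E_j)$.

For the converse, write $S_j=L_jL_j^T$, where $L_j$ has $n_j={\rm rank}\,S_j$ columns. Take $n_j$ states with common mass $m_j$, couplings $\ell_jL_j$, and width matrix $\ell_j^4\Gamma_{\rm SM}$ times the unit matrix. This is compatible with Eq.~(\ref{width}), with $\Gamma'\succeq0$, as soon as
\begin{equation}
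\ell_j^2\ge\sum_fB_f\,\tr(K_fS_j),
\label{ell}
\end{equation}
because the trace of a positive semidefinite matrix bounds its largest eigenvalue. For this group
\[
D=\frac{\ell_j^2S_j}{E-m_j+i\ell_j^4\Gamma_{\rm SM}/2},
\]
and Eq.~(\ref{rate}) gives exactly $\tr(K_iS_jK_fS_j)$.

Now place the groups a distance $\Delta m$ apart. The other groups change the inverse propagator of group $j$ near its pole by $O(\Gamma^2/\Delta m)$. The rates therefore add in the limit $\Delta m/\Gamma\to\infty$.

Finally, Eq.~(\ref{incoh}) is Eq.~(\ref{main}) with $S_k=(\Gamma_{\rm SM}/\Gamma_{kk})^{1/2}\kappa_k\kappa_k^T$, and the construction above realizes a rank-one $S_j$ with a single state. This completes the proof.

The entire effect of interference is thus to replace $\kappa_k\kappa_k^T$ by a general positive semidefinite matrix. The mass splittings, mixing angles and line shape add nothing further.

\subsection{Exact mimickers}

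Equation (\ref{spec}) shows that $\mu_{if}=\mu_{fi}$. For real numbers $\xi_i$, put $X=\sum_i\xi_iK_i$. Then
\begin{equation}
\sum_{i,f}\xi_i\xi_f\,\mu_{if}=\frac{\Gamma_{\rm SM}}{\pi}\int dE\;\tr\!\left[\left(\rho^{1/2}X\rho^{1/2}\right)^2\right]\ge0,
\label{gram}
\end{equation}
so $\mu$ is positive semidefinite.

\emph{If all the channels in $X$ are open decay channels, Eq.~(\ref{gram}) vanishes if and only if $\kappa^TX\kappa=0$.}

The ``if'' part follows from Eq.~(\ref{rho}). For the other direction, a vanishing integral implies $\rho X\rho=0$ for all $E$. At large $E$ we have $2E^2\rho\to A^TA$, where $A=\Gamma^{1/2}\kappa^T$. Thus $A^T(AXA^T)A=0$. Since $A^T$ is one-to-one on the range of $A$, it follows that
\[
AXA^T=\Gamma^{1/2}(\kappa^TX\kappa)\Gamma^{1/2}=0 .
\]
By Eq.~(\ref{width}), each $\kappa^TK_f\kappa$ vanishes on the kernel of $\Gamma$. Hence $\kappa^TX\kappa=0$.

On any set of decay channels we therefore have
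\begin{equation}
{\rm rank}\,\mu=\dim\,{\rm span}\{\kappa^TK_f\kappa\}
\end{equation}
for every finite mass matrix. This sharpens the bound $n(n+1)/2$ of Ref.~\cite{gsz} to an equality. Some eigenvalues become small when the states are well separated, as was noted there.

Next choose $X=K_f-K_V$, and let $v$ be the vector with components $\kappa_{V,k}$. We obtain
\begin{equation}
\mu_{VV}=\mu_{Vf}=\mu_{ff}\quad\Longleftrightarrow\quad\kappa^TK_f\kappa=vv^T .
\label{rigid}
\end{equation}
Suppose the whole table equals the SM one. Then only the combination of fields along $v$ couples to SM particles, and its partial widths are in the SM ratios.

For doublets and singlets we can say more. With all SM decays included, the left side of Eq.~(\ref{sumrule}) is one for $i=V$, while the first term on the right is $|v|^2\le1$. Hence $|v|=1$ and $\Gamma'R(E)v=0$ for all $E$.

\emph{The exact mimickers among doublet--singlet models thus consist of one field with the SM partial widths, mixed arbitrarily with fields that do not couple to SM particles, such that the produced state has no nonstandard decays.}

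Conversely, these models have $\mu_{if}=1$ by Eqs.~(\ref{rigid}) and (\ref{sumrule}). That degenerate singlets can hide in this way is known \cite{abe}. The new point is that nothing else can.

Most diagonal elements are out of reach at the LHC, but there is a useful exception. Consider CP-conserving type-I models with any number of doublets and singlets and no new colored particles. The CP-even couplings to gluons and to all fermions then share one factor $\kappa_F$. We have $\mu_{gV}=\mu_{V\tau}=\mu_{VF}$, and $\mu_{g\tau}$ is $\mu_{FF}$ plus a nonnegative contribution from the CP-odd states. Positivity gives
\begin{equation}
\frac{\mu_{VV}\,\mu_{g\tau}}{\mu_{gV}\,\mu_{V\tau}}\ge1 .
\label{double}
\end{equation}
This double ratio of Ref.~\cite{gjk2} can therefore move in only one direction, even with interference.

If $\mu_{VV}=\mu_{gV}=\mu_{g\tau}$, then $\mu_{VV}-2\mu_{VF}+\mu_{FF}$ and the CP-odd contribution are nonnegative and add to zero. Both vanish. By Eq.~(\ref{rigid}), these three LHC rates then show that a single field carries all the couplings to vector bosons and fermions in the mass window.

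\subsection{Free couplings}

With free couplings, the tables without interference are the sums $\sum ww^T$ over vectors $w$ with nonnegative entries. These are called completely positive matrices. With interference, $\mu$ is still positive semidefinite and has nonnegative entries. Every such matrix of order at most four is completely positive \cite{mm}. So with four channels or fewer, interference gives nothing new.

With five channels it does. For nonnegative $w_i$, with indices taken modulo five, the Horn inequality \cite{horn} reads $(\sum_iw_i)^2\ge4\sum_iw_iw_{i+1}$. Any number of separated states therefore obey
\begin{equation}
\sum_{i,f}\mu_{if}\ge4\sum_i\mu_{i,i+1}.
\end{equation}
Now take two degenerate states of equal width, whose couplings to channel $i$ are proportional to $(\cos\theta_i,\sin\theta_i)$ with $\theta_i=\pi i/5$. Then $\mu_{if}\propto\cos^2(\theta_i-\theta_f)$. The left side is $12.5$ and the right side is $20\cos^2(\pi/5)=13.09$, so the inequality is violated. This matrix is, up to relabeling, the known example of a completely positive semidefinite matrix that is not completely positive \cite{cpsd}.

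The LHC has more than five channels, but it does not measure a square table. At most three of them, $W$, $Z$ and $b$, appear both in production and in decay. Call this set $O$. Each of the remaining $J$ channels appears on one side only.

\emph{Every such table is reproduced exactly by states with free couplings that do not interfere.}

For each remaining channel $j$, the block of $\mu$ on $O\cup\{j\}$ has order at most four, so it can be written as $\sum ww^T$ with $w\ge0$. Collect the vectors from all $J$ decompositions. Multiply their $O$ components by $J^{-1/2}$ and their $j$ component by $J^{1/2}$. The sum now reproduces every entry with at least one index in $O$.

An entry linking a production-only channel to a decay-only channel is supplied by one more state, which couples to those two channels alone. The only entries we have spoiled are ones that are not measured. Interference can thus reduce the number of states needed, but it does not enlarge the set of LHC tables.

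\subsection{Gluon-fusion and VBF diphoton rates}

The conclusion changes when the couplings are related as in Eq.~(\ref{class}), for any $a>0$ and $b\ne0$. Define
\[
x=\mu_{VV},\qquad y=\mu_{gV},\qquad R_V=\mu_{V\gamma},\qquad R_g=\mu_{g\gamma},
\]
and assume $x>0$. The inclusive diphoton ratio of Ref.~\cite{ccty} is a weighted mean dominated by $R_g$, and the exclusive ratio is $R_V$.

\emph{The allowed region is exactly the following. For all models,}
\begin{equation}
\left(a\sqrt x-|b|\sqrt y\right)^2\le R_V\le\left(a\sqrt x+|b|\sqrt y\right)^2 .
\label{strip}
\end{equation}
\emph{Without interference there is one further condition,}
\begin{equation}
x\,R_g\ge Q^2,\qquad Q\equiv\frac{a^2x-b^2y-R_V}{2b}.
\label{floor}
\end{equation}
\emph{With interference, Eq.~(\ref{floor}) still holds when $R_V\ge a^2x-b^2y$. For smaller $R_V$, every $R_g\ge0$ is possible.}

We first show that the conditions are necessary. In the basis $(\kappa_V,\kappa_g,\tilde\kappa_g)$, write each matrix in Eq.~(\ref{main}) as
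\[
S=\begin{pmatrix}\alpha&p^T\\p&W\end{pmatrix},
\]
where $p=(p_1,p_2)^T$ and $W$ is $2\times2$. With sums running over $j$, and $e_1=(1,0)^T$,
\begin{gather}
x=\sum\alpha^2,\qquad y=\sum|p|^2,\qquad R_V=a^2x+b^2y-2abz,\nonumber\\
R_g=\sum\left\|a\,p\,e_1^T-bW\right\|^2 .
\end{gather}
Here $z=\sum\alpha p_1$, and $\|\cdot\|^2$ is the sum of the squared entries. The Cauchy--Schwarz inequality gives $z^2\le xy$, which is Eq.~(\ref{strip}). Note also that $Q=az-by$.

Let $\hat p$ be the unit vector along $p$, or any unit vector if $p=0$. The norm of a matrix is at least the size of its $(\hat p,\hat p)$ element. Hence
\[
R_g\ge\sum T^2,\qquad T=ap_1-b\,\hat p^TW\hat p .
\]
Positivity of $S$ implies $\alpha\,\hat p^TW\hat p=|p|^2+\epsilon$ with $\epsilon\ge0$, and $\epsilon=0$ if $S$ has rank one. Thus $\sum\alpha T=Q-b\sum\epsilon$. Applying the Cauchy--Schwarz inequality again,
\begin{equation}
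x\,R_g\ge\Big(Q-b\sum\epsilon\Big)^2 .
\end{equation}
Without interference this is Eq.~(\ref{floor}). With interference it implies Eq.~(\ref{floor}) whenever $bQ\le0$, that is, whenever $R_V\ge a^2x-b^2y$.

To show that the conditions are sufficient, choose any $x$, $y$ and $z$ with $z^2\le xy$, and set
\[
c=\frac a{2b},\qquad h^2=\frac yx-\frac{2cz}x+c^2,\qquad r_\pm=c\pm h,\qquad w_\pm=\frac x2\left(1\pm\frac{z/x-c}{h}\right).
\]
The weights $w_\pm$ are nonnegative because $h^2\ge(z/x-c)^2$. If $h=0$, take $w_\pm=x/2$. They satisfy
\[
\sum w_\pm=x,\qquad\sum w_\pm r_\pm=z,\qquad\sum w_\pm r_\pm^2=y,
\]
and in addition $ar_\pm-br_\pm^2=Q/x$. Take the two CP-even matrices
\begin{equation}
S_\pm=\sqrt{w_\pm}\begin{pmatrix}1&r_\pm\\r_\pm&r_\pm^2+\delta\end{pmatrix},\qquad\delta\ge0 .
\end{equation}
They give the chosen $x$, $y$ and $R_V$, together with $R_g=(Q-bx\delta)^2/x$.

For $\delta=0$ they describe two separated states and saturate Eq.~(\ref{floor}). If $bQ>0$, increasing $\delta$ from zero to $Q/(bx)$ lowers $R_g$ continuously to zero. Any larger $R_g$ is obtained by adding a separated state with $\kappa_V=0$, which leaves $x$, $y$ and $R_V$ unchanged. This completes the proof.

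Table~\ref{tab} shows the result when the two $VV$ rates have their SM values. The ranges of $R_V$ in the two classes meet only at the SM point.

\begin{table}[th!]
\caption{\label{tab}The allowed diphoton rates for $x=y=1$ and any number of states. The bound on $R_g$ always holds without interference. Interference removes it in the range given in the last column.}
\begin{tabular}{lccc}
\hline
Class & Range of $R_V$ & Lower bound on $\sqrt{R_g}$ & Bound removed for\\
\hline
Top-like & $1-2.45$ & $|1.566-R_V|/0.566$ & $R_V<1.566$\\
Radion & $0.79-1$ & $|R_V-0.889|/0.111$ & $R_V<0.889$\\
\hline
\end{tabular}
\end{table}

As an example in the top-like class, take two states with the same mass and the SM width, with $(\kappa_V,\kappa_g)=(1,1)$ and $(0,1)$. Let their other decays make the width matrix diagonal. They give $x=y=R_V=1$ and $R_g=(1-b)^2=0.51$. No set of separated states in this class can do so, since Eq.~(\ref{floor}) would require $R_g\ge1$.

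The top-like row of the table remains exact if we impose $\sum_k\kappa_{V,k}^2\le1$, with the $b$ and $\tau$ couplings left free. Taking equality in Eq.~(\ref{ell}), the construction gives
\[
\sum_k\kappa_{V,k}^2=B_V+B_g(1+\delta)+B_\gamma(R_V+b^2\delta).
\]
Here $B_V\simeq0.24$, $B_g\simeq0.11$ including $c\bar c$, and $B_\gamma\simeq0.002$. Since $\delta\le1/b$, the sum is below $0.8$.

\subsection{Models with two operators}

For $d=2$ the whole table can be described in closed form. This case covers the CP-even sector of type-I models, and Higgs--radion systems. Let
\[
s_j=(S_{11},S_{12},S_{22})_j^T,\qquad G=\sum_js_js_j^T .
\]
Every rate is a linear function of the $3\times3$ matrix $G$.

\emph{The possible $G$ are exactly those with}
\begin{equation}
G\succeq0,\qquad G_{13}\ge G_{22},
\label{G}
\end{equation}
\emph{and those obtained without interference are exactly the ones with $G_{13}=G_{22}$.}

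Necessity follows from $G_{13}-G_{22}=\sum_j\det S_j$. For sufficiency we use the rotation argument of Sturm and Zhang \cite{sz}. Write $G$ as a sum of three terms $s_js_j^T$ in any way. If one $\det S_j$ is negative, another is positive. Rotating these two vectors into each other leaves $G$ unchanged, and at some angle the first determinant vanishes. Repeating this makes all determinants nonnegative, and all zero if $G_{13}=G_{22}$. Each $S_j$ is then positive semidefinite, after a change of sign if needed.

For CP-even type-I states with only $W$ and top loops, we have $G_{11}=x$, $G_{22}=y$, $G_{12}=z$ and $G_{33}=t\equiv\mu_{g\tau}$. The element $w=G_{23}$ follows from $R_g=a^2y+b^2t-2abw$. Only $G_{13}$ is unmeasured.

For $y>0$, the Schur complement of $G_{22}$ shows that $G\succeq0$ is equivalent to $z^2\le xy$, $w^2\le yt$ and $|yG_{13}-zw|\le\Omega$, where $\Omega=[(xy-z^2)(yt-w^2)]^{1/2}$. The five rates are therefore possible if and only if the first two conditions hold and
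\begin{equation}
y^2-zw\le\Omega .
\end{equation}
They are possible without interference if and only if, in addition, $y^2-zw\ge-\Omega$.

\subsection{Background Discussion}

The $\mu_{if}$ are signal strengths after the backgrounds have been subtracted and the production modes separated. In particular, the gluon-fusion events that pass the dijet tag must not be counted in $R_V$.

Equation (\ref{rate}) omits interference with the continuum. In the SM this lowers the $gg\to\gamma\gamma$ rate by about $2\%$ \cite{cont}. It also treats the parton luminosities and the $VV^*$ phase space as constant across the states, which requires their masses and widths to span much less than a GeV for percent accuracy.

The values of $a$ and $b$ are leading order and neglect the bottom loop. That loop has a sizable absorptive part when the bottom coupling is strongly enhanced, and such models are outside our assumptions.

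The necessary conditions apply to every model in a class. The converse statements concern effective couplings and may need additional decay modes. We do not claim that each point has a renormalizable realization that passes all other searches. We have not fitted the data, which would require the full experimental correlations.

\section{Conclusions}

We have found all the tables of signal strengths that a set of narrow unresolved scalars with real couplings can produce. They are given by Eq.~(\ref{main}), whatever the number of states, their mixing and their interference. The comparison of inclusive and VBF rates proposed in Ref.~\cite{ccty} can then be made for whole classes of models at once. If the two $VV$ rates equal their SM values, we conclude the following.
\begin{itemize}
\item The gluon-fusion diphoton rate alone does not separate the top-like class from the radion class. It can take any value in either.

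\item A VBF diphoton deficit excludes the whole top-like class, and an excess excludes the whole radion class. A rate outside the range $0.79-2.45$ needs different loops, such as those of the IHDM or the MSSM.

\item If $R_V+0.57\sqrt{R_g}<1.57$, a top-like model must contain interfering states. With free couplings, no table of LHC rates could establish interference.

\item If the $gg\to\tau\tau$ rate also has its SM value, a CP-conserving type-I model has only one field in the mass window that couples to vector bosons and fermions.
\end{itemize}

Two degeneracies cannot be removed by these rates. Single-state models with the same effective couplings, such as the IHDM and the MSSM with suitably chosen charged loops, give the same table. So does a SM-like Higgs field mixed with singlets, provided the produced state has no nonstandard decays. Separating them requires other observables, such as the line shape or the direct production of the new particles.

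\end{document}
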